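\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbf R}
\def\H{\mathbb H}

\begin{document}

\title[Uniqueness of optimal functions in the hyperbolic space]
{Uniqueness of optimal functions for higher order Sobolev and
Hardy--Sobolev--Maz'ya inequalities in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the optimal functions for sharp inequalities of arbitrary order in the hyperbolic space $\H^n$. First, we prove that the critical Brezis--Nirenberg equation for the GJMS operator of order $2k<n$ has, up to isometries, at most one positive solution of finite energy. This holds for every positive value of the parameter up to and including the bottom of the spectrum, and it extends a theorem of Mancini and Sandeep from $k=1$ to all $k$. We deduce that the optimal function for the higher order Hardy--Sobolev--Maz'ya inequality is unique up to symmetries, and we show that it is nondegenerate. Finally, we prove that $S\|u\|_q\leqslant\|\nabla_g^m u\|_p$ has exactly one optimal function, up to symmetries, for all $m\geqslant2$, $p>1$ and all subcritical $q>p$. The proofs combine an iteration that preserves the monotonicity of quotients with Poho\v zaev identities.
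\end{abstract}

\maketitle

\section{Introduction}

A sharp functional inequality raises three questions: what is the best constant, is it attained, and by which functions? For higher order inequalities in the hyperbolic space, much is now known about the first two. This paper is about the third. An answer to it is the usual starting point for stability estimates and for the blow-up analysis of the associated equations.

\subsection{Optimal functions on $\R^n$}

The optimal functions for the first order Sobolev inequality were found by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Those for the conformally invariant inequalities of higher order were found by Lieb \cite{Lieb}. When no formula is available, one has to prove uniqueness directly. For second order equations this was done by Kwong \cite{Kwong}, Kwong and Li \cite{KL}, Adimurthi and Yadava \cite{AY} and many others, by methods that rest on Sturm's theory.

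Less is known in higher order. We mention the work of Tang and Zhou \cite{TZ} on the higher order Brezis--Nirenberg problem in bounded domains. We also mention a recent paper of H. Lu \cite{HLu}, which uses total positivity and the Euler--Lagrange iteration to obtain uniqueness for the Hardy--Littlewood--Sobolev inequality.

\subsection{Optimal functions on $\H^n$}

We use the ball model of $\H^n$, $n\geqslant2$, with the metric $g=4(1-|x|^2)^{-2}dx^2$. We write
\[
r=d(0,x),\qquad \rho=(n-1)/2,\qquad p'=p/(p-1),
\]
and $\|\cdot\|_p$ for the norm of $L^p(\H^n,dV_g)$. Radial functions are regarded as functions of $r$. The symbol $\nabla_g^m$ stands for $\Delta_g^{m/2}$ if $m$ is even and for $\nabla_g\Delta_g^{(m-1)/2}$ if $m$ is odd.

\subsubsection{Sobolev and Adams inequalities on $\H^n$}

For $1<p<q<\infty$ with $1/p-1/q<m/n$, there is a best constant $S>0$ in
\begin{equation}\label{S}
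S\|u\|_q\leqslant\|\nabla_g^m u\|_p,\qquad u\in W^{m,p}(\H^n).
\tag{S${}^{\H}$}
\end{equation}
If $p=n/m$, then every $q>p$ is allowed, and the family \eqref{S} is summed up by an exponential inequality of Adams type \cite{Adams}. Its sharp form on $\H^n$ is due to Fontana and Morpurgo \cite{FM}. Ng\^o and Nguyen \cite{NN} obtained the version with exact growth for $m=2$, together with a Navier version and a Lions-type lemma in every order. Their method is symmetrization, and it is our point of departure. They replace the isoperimetric profile of $\H^n$ by its Euclidean lower bound, which suffices for the sharp exponent. We shall see that the curvature discarded in this step is what forces uniqueness in \eqref{S}.

\subsubsection{Poincar\'e--Sobolev and Hardy--Sobolev--Maz'ya inequalities}

The GJMS operator of order $2k$ on $\H^n$ and the bottom of its spectrum are
\[
P_k=\prod_{j=1}^k\Big(-\Delta_g-\rho^2+\big(j-\tfrac12\big)^2\Big),\qquad
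\Lambda_k=\prod_{j=1}^k\big(j-\tfrac12\big)^2 .
\]
Let $n>2k$ and $q=2n/(n-2k)$. Lu and Yang \cite{LY19} proved that for $\lambda\leqslant\Lambda_k$ the best constant $S_\lambda$ in
\begin{equation}\label{PS}
S_\lambda\|u\|_q^2\leqslant\int_{\H^n}u\,(P_k-\lambda)u\,dV_g,\qquad u\in C_0^\infty(\H^n),
\tag{PS${}^{\H}_c$}
\end{equation}
is positive. We denote by $\mathcal H_\lambda\subset L^q$ the completion of $C_0^\infty(\H^n)$ with respect to the quadratic form on the right. For $\lambda=\Lambda_k$, \eqref{PS} is equivalent to the Hardy--Sobolev--Maz'ya inequality
\begin{equation}\label{HSM}
S_{\Lambda_k}\Big(\int_{\R^n_+}|v|^q dx\Big)^{2/q}\leqslant
\int_{\R^n_+}|\nabla^kv|^2dx-\Lambda_k\int_{\R^n_+}\frac{v^2}{x_n^{2k}}\,dx,
\tag{HSM}
\end{equation}
which for $k=1$ goes back to Maz'ya \cite{Mazya}. The Euler--Lagrange equation of \eqref{PS} is the Brezis--Nirenberg equation
\begin{equation}\label{BN}
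P_ku-\lambda u=u^{q-1},\qquad u>0,\quad u\in\mathcal H_\lambda .
\tag{BN${}^{\H}$}
\end{equation}

The case $k=1$ is well understood. Inequality \eqref{HSM} has an optimal function if $n\geqslant4$ \cite{TT}, and has none if $n=3$ \cite{BFL}. Mancini and Sandeep \cite{MS} proved that the solution of \eqref{BN} is unique up to isometries. For nondegeneracy and stability we refer to \cite{GS,BGKM}.

For $k\geqslant2$, Li, Lu and Yang \cite{LLY} proved existence and symmetry results for \eqref{BN} with $\lambda<\Lambda_k$. Recently, Lu and Tao \cite[Theorems 1.1 and 1.2]{LT} showed that $S_{\Lambda_k}$ is attained whenever $n\geqslant2k+2$. It is not attained if $n=2k+1$; see \cite{LY22,LT}. To our knowledge, uniqueness has remained open for every $k\geqslant2$.

\subsection{Main results}

Our first theorem settles this question.

\begin{theorem}\label{thmBN}
Let $k\geqslant1$, $n>2k$, $q=2n/(n-2k)$ and $0<\lambda\leqslant\Lambda_k$. Up to isometries of $\H^n$, equation \eqref{BN} has at most one solution. This solution is smooth, and it is a strictly decreasing function of the distance from a point. In particular, any two optimal functions for \eqref{PS} differ by an isometry and a constant factor.
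\end{theorem}

No minimality or Morse index assumption is made. Together with the existence theorem of Lu and Tao, Theorem \ref{thmBN} describes all cases of equality in \eqref{HSM}.

\begin{theorem}\label{thmHSM}
Let $k\geqslant1$ and $n\geqslant2k+2$. There is a positive decreasing function $U$ on $[0,\infty)$ such that the optimal functions for \eqref{HSM} are exactly
\[
v(x)=c\,x_n^{k-n/2}\,U\Big(\frac{|x-y|^2}{x_ny_n}\Big),\qquad c\ne0,\quad y\in\R^n_+ .
\]
Thus they are obtained from a single function by dilations, translations parallel to the boundary, and multiplication by constants.
\end{theorem}

The next result says that the kernel of the linearized operator comes only from the isometries.

\begin{theorem}\label{thmND}
In the setting of Theorem \ref{thmBN}, suppose that $S_\lambda$ is attained, and let $u$ be the radial solution of \eqref{BN}. Then the solutions $\phi\in\mathcal H_\lambda$ of
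\begin{equation}\label{lin}
P_k\phi-\lambda\phi=(q-1)u^{q-2}\phi
\end{equation}
are exactly the functions $Z_e(x)=u'(r)\,\langle e,x/|x|\rangle$ with $e\in\R^n$.
\end{theorem}

Our last theorem concerns \eqref{S}. It does not require $p=2$, and it includes the borderline exponent $p=n/m$ of \cite{FM,NN}.

\begin{theorem}\label{thmS}
Let $n\geqslant2$, $m\geqslant2$, $1<p<q<\infty$ and $1/p-1/q<m/n$. Then \eqref{S} has an optimal function, and it is unique up to isometries and constant factors.

Moreover, if $a,b>0$, $ab>1$ and $\frac1{a+1}+\frac1{b+1}>1-\frac2n$, then the Lane--Emden system
\[
-\Delta_gu=v^a,\qquad-\Delta_gv=u^b
\]
has exactly one positive radial solution $(u,v)\in L^{b+1}(\H^n)\times L^{a+1}(\H^n)$.
\end{theorem}

Both uniqueness proofs have two steps. Call two positive radial functions \emph{comparable} if their quotient is monotone. A Poho\v zaev identity shows that comparable solutions coincide. For second order equations this is a familiar idea; see \cite{AY,KL}. In higher order, however, there is no Sturm theory to make two given solutions comparable. We do not try to compare them. Instead we construct, by monotone iteration, a \emph{third} solution that is comparable with both.

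The order used in the iteration is the likelihood ratio order of total positivity \cite{Karlin}, and the iteration itself is the nonlinear power method \cite{Boyd}. The closest use of these tools that we know is \cite{HLu}, where the problem is invariant under dilations. No such invariance is available on $\H^n$.

Two related problems are not covered. One is \eqref{BN} with a subcritical power. The other is uniqueness for the exponential functional itself, which is not homogeneous. For the Moser--Trudinger functional on the Euclidean disk, Li and Sun \cite{LS} recently gave a computer-assisted proof.

Section \ref{secPre} collects facts on rearrangements, on the order and on Green's operators. Theorems \ref{thmBN} and \ref{thmHSM} are proved in Section \ref{secBN}, Theorem \ref{thmND} in Section \ref{secND}, and Theorem \ref{thmS} in Section \ref{secS}.

\section{Preliminaries}\label{secPre}

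\subsection{Rearrangement in hyperbolic spaces}

Let $f^\sharp$ be the radial non-increasing rearrangement of $|f|$. The P\'olya--Szeg\H o inequality $\|\nabla_gf^\sharp\|_p\leqslant\|\nabla_gf\|_p$ holds on $\H^n$; see \cite{Baernstein}. We also need the following known result \cite{Beckner,BS}.

\begin{lemma}\label{riesz}
Let $\mathcal K$ be a positive, strictly decreasing function on $(0,\infty)$, and let $f,h\geqslant0$ be non-zero functions with level sets of finite volume. Then
\[
\iint f(x)\mathcal K(d(x,y))h(y)\,dV_gdV_g\leqslant
\iint f^\sharp(x)\mathcal K(d(x,y))h^\sharp(y)\,dV_gdV_g .
\]
If both sides are finite and equal, then $f=f^\sharp\circ\tau$ and $h=h^\sharp\circ\tau$ for one isometry $\tau$.
\end{lemma}

Let $I(s)$ be the area of the boundary of a geodesic ball of volume $s$.

\begin{lemma}\label{kappa}
The function $\kappa(s)=sI'(s)/I(s)$ increases strictly from $1-1/n$ to $1$. Moreover, $I(s)\geqslant c\,s^\theta$ for all $s>0$ and $\theta\in[1-1/n,1]$, with some $c>0$.
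\end{lemma}

\begin{proof}
If the ball has radius $r$, then $I'(s)=(n-1)\coth r$, and hence
\[
\frac{\kappa}{n-1}=\frac{\int_0^r\sinh^{n-1}t\,dt}{\sinh^nr/\cosh r}.
\]
The numerator and denominator vanish at $r=0$. The quotient of their derivatives is $1/(n-\tanh^2r)$, which increases strictly from $1/n$ to $1/(n-1)$. The monotone form of l'H\^opital's rule gives the first claim. It follows that $I(s)s^{1/n-1}$ increases from a positive limit and that $I(s)/s$ decreases to $n-1$. This gives the second claim.
\end{proof}

\subsection{An order between positive functions}

For positive functions on $(0,\infty)$ we write
\[
f\preceq h\quad\text{if}\quad f/h\text{ is non-increasing}.
\]
This relation is transitive, and it is not affected by positive constant factors.

\begin{lemma}\label{order}
Let $f\preceq h$.
\begin{enumerate}
\item We have $f^\alpha\preceq h^\alpha$ for $\alpha>0$, and $ff_1\preceq hh_1$ whenever $f_1\preceq h_1$.
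\item We have $\int_0^sf\preceq\int_0^sh$ and $\int_s^\infty f\preceq\int_s^\infty h$, provided that the integrals are finite.
\item If $\int_0^\infty f=\int_0^\infty h<\infty$ and $\chi$ is bounded and strictly increasing, then $\int\chi f\leqslant\int\chi h$, with equality only if $f=h$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. The quotient $R(s)=\int_0^sf/\int_0^sh$ is an average of $f/h$ over $(0,s)$, so $R\geqslant f/h$. Hence $R'=h(f/h-R)/\int_0^sh\leqslant0$. The integrals over $(s,\infty)$ are treated in the same way. In (3), there is $s_0$ such that $f\geqslant h$ on $(0,s_0)$ and $f\leqslant h$ on $(s_0,\infty)$. Thus $(\chi-\chi(s_0))(f-h)\leqslant0$, and we integrate.
\end{proof}

\subsection{Green's operators}\label{subGreen}

In this subsection and in Sections \ref{secBN} and \ref{secND}, we assume that $n>2k$ and $0<\lambda\leqslant\Lambda_k$. We put $q=2n/(n-2k)$ and $P=P_k-\lambda$.

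\begin{lemma}\label{factor}
We have $P=L_1\cdots L_k$ with $L_j=-\Delta_g-\rho^2+\gamma_j^2$, where
\[
0\leqslant\gamma_1<\tfrac12,\qquad j-1<\gamma_j<j\quad\text{for }2\leqslant j\leqslant k .
\]
In particular, $\gamma_j<\rho$ for all $j$.
\end{lemma}

\begin{proof}
We have to solve $\Pi(\gamma)=\lambda$, where $\Pi(\gamma)=\prod_{j=1}^k((j-\frac12)^2-\gamma^2)$. For an integer $i\geqslant0$,
\[
\frac{|\Pi(i+1)|}{|\Pi(i)|}=\frac{i+k+\frac12}{|i-k+\frac12|}>1 .
\]
Hence $|\Pi(i)|>\Pi(0)=\Lambda_k\geqslant\lambda$ for $i\geqslant1$. So $\Pi(i)-\lambda$ has the sign $(-1)^i$ for $1\leqslant i\leqslant k$. Also $\Pi(0)-\lambda\geqslant0>\Pi(\frac12)-\lambda$. This gives $k$ roots in the stated intervals. Finally, $k\leqslant\rho$.
\end{proof}

Let $p_t$ be the heat kernel of $\H^n$. Let $G_j$ be the integral operator with kernel $\int_0^\infty e^{(\rho^2-\gamma_j^2)t}p_t\,dt$, and put $K=G_1\cdots G_k$. The kernel of $K$ is
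\[
\mathcal K=\int_0^\infty\omega(t)p_t\,dt,\qquad 0<\omega(t)\leqslant Ce^{\rho^2t}\min\{t^{k-1},1\}.
\]
The heat kernel is a strictly decreasing function of the distance $d$. Together with its standard bounds \cite{DM}, this shows that $\mathcal K$ is positive, finite and strictly decreasing for $d>0$, and that $\mathcal K(d)\leqslant Cd^{2k-n}$ for $d\leqslant1$.

By \eqref{PS}, for $f\in L^{q'}$ there is a unique $u\in\mathcal H_\lambda$ with $Pu=f$, and $\|u\|_q\leqslant S_\lambda^{-1}\|f\|_{q'}$. This solution is $Kf$. Indeed, for $0\leqslant f\in C_0^\infty$ the functions $\prod_j(L_j+\varepsilon)^{-1}f$ are bounded in $\mathcal H_\lambda$ and increase to $Kf$ as $\varepsilon\searrow0$; the general case follows by density. Therefore \eqref{BN} is equivalent to
\begin{equation}\label{IE}
u=K(u^{q-1}),\qquad 0<u\in L^q(\H^n).
\end{equation}

Put $J=\sinh^{n-1}r$. Let $\varphi_j$ be the radial solution of $L_j\varphi_j=0$ with $\varphi_j(0)=1$, and let $\Phi_j=\varphi_j\int_r^\infty\varphi_j^{-2}J^{-1}$. The spherical function $\varphi_j$ is positive and decreasing, and for $r\geqslant1$
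\begin{equation}\label{asy}
\varphi_j\leqslant C(1+r)e^{-(\rho-\gamma_j)r},\qquad
C^{-1}\leqslant e^{(\rho+\gamma_j)r}\Phi_j\leqslant C .
\end{equation}
For radial $f$, variation of constants gives
\begin{align}
G_jf(r)&=\varphi_j(r)\int_r^\infty\frac1{\varphi_j^2(t)J(t)}\Big(\int_0^t\varphi_jfJ\Big)dt\label{G1}\\
&=\Phi_j(r)\int_0^r\varphi_jfJ+\varphi_j(r)\int_r^\infty\Phi_jfJ.\label{G2}
\end{align}

\begin{lemma}\label{Kprop}
Let $f,h\in L^{q'}(\H^n)$ be radial.
\begin{enumerate}
\item If $f,h>0$ and $f\preceq h$, then $Kf\preceq Kh$.
\item If $f>0$, then $(Kf/\varphi_1)'<0$ for $r>0$. In particular, $Kf\preceq\varphi_1$.
\item If $f$ is bounded, then so is $Kf$.
\item If $|f|\leqslant Ce^{-(\rho+\alpha)r}$ with $\alpha>0$, then $Kf=O(e^{-\rho r})$. If $\alpha>1$, there are $\sigma>1$ and $a\in\R$ such that
\[
Kf=a\Phi_1+O(e^{-(\rho+\sigma)r})\quad\text{as }r\to\infty,
\]
and $a>0$ if $f>0$.
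\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{G1} and Lemma \ref{order}. For (3) we may assume $f\geqslant0$. By \eqref{G1} and \eqref{G2}, $G_jf\leqslant\int_0^\infty\Phi_jfJ$. This integral converges at $0$ if $f$ is bounded, and at infinity because $G_jf$ is finite. We apply this to the $k$ factors in turn.

For (4), put $F=G_2\cdots G_kf$, with $F=f$ if $k=1$. Recall that $\gamma_j>1$ for $j\geqslant2$. By \eqref{asy} and \eqref{G2}, $|F|\leqslant Ce^{-(\rho+\beta)r}$ for some $\beta>0$, and we can take $\beta>1$ if $\alpha>1$. Using \eqref{G2} once more, we get $G_1F=O(e^{-\rho r})$. If $\beta>1$, then $\beta>\gamma_1$, so $a=\int_0^\infty\varphi_1FJ$ is finite and
\[
G_1F-a\Phi_1=-\Phi_1\int_r^\infty\varphi_1FJ+\varphi_1\int_r^\infty\Phi_1FJ
=O\big(re^{-(\rho+\beta)r}\big).\qedhere
\]
\end{proof}

\section{The critical GJMS equation: Proof of Theorems \ref{thmBN} and \ref{thmHSM}}\label{secBN}

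\subsection{Some crucial lemmas}

We begin with symmetry. The argument is the method of moving planes in integral form \cite{CLO,LLY}. We include it in order to cover $\lambda=\Lambda_k$.

\begin{lemma}\label{sym}
Every solution of \eqref{IE} is radial about some point.
\end{lemma}

\begin{proof}
Choose a ball that carries more than half of $\int u^q\,dV_g$. An isometry preserving $u$ maps this ball to one that meets it. So the group of such isometries has bounded orbits, and by Cartan's theorem it fixes a point. We take this point as the origin.

Fix a geodesic through the origin, parametrized by arc length $t$. Let $\sigma_t$ be the reflection in the hyperplane orthogonal to it at $t$. Let $E_t$ be the half-space beyond this hyperplane, and put $u_t=u\circ\sigma_t$. For $x\in E_t$,
\begin{equation}\label{refl}
u(x)-u_t(x)=\int_{E_t}\big[\mathcal K(d(x,y))-\mathcal K(d(x,\sigma_ty))\big]
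\big(u^{q-1}-u_t^{q-1}\big)(y)\,dV_g(y),
\end{equation}
and the bracket is positive. Let $N_t=\{x\in E_t:u>u_t\}$. Since $K$ is bounded from $L^{q'}$ to $L^q$, H\"older's inequality gives
\[
\|u-u_t\|_{L^q(N_t)}\leqslant C\|u\|_{L^q(N_t)}^{q-2}\|u-u_t\|_{L^q(N_t)} .
\]
Thus $N_t$ is a null set whenever $\|u\|_{L^q(N_t)}$ is small, and in particular for large $t$.

Let $t_0$ be the infimum of those $t$ for which $N_{t'}$ is null for all $t'\geqslant t$. It is finite, because $\int_{E_t}u^q\leqslant\frac12\int u^q$ when $N_t$ is null. By continuity of $t\mapsto u_t$ in $L^q$, we have $u\leqslant u_{t_0}$ on $E_{t_0}$. If $u\ne u_{t_0}$, then \eqref{refl} makes this inequality strict almost everywhere. Then $\|u\|_{L^q(N_t)}\to0$ as $t\nearrow t_0$, which contradicts the definition of $t_0$. Hence $u=u_{t_0}$. So $\sigma_{t_0}$ fixes the origin, that is, $t_0=0$. As the geodesic was arbitrary, $u$ is radial.
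\end{proof}

\begin{lemma}\label{decay}
A radial solution $u$ of \eqref{IE} is smooth and satisfies $u'<0$ for $r>0$. Moreover,
\begin{equation}\label{expansion}
u=a\Phi_1+O(e^{-(\rho+\sigma)r}),\qquad u^{q-1}=O(e^{-(\rho+2)r})
\end{equation}
as $r\to\infty$, for some $a>0$ and $\sigma\in(1,2)$.
\end{lemma}

\begin{proof}
Lemma \ref{Kprop}(2) gives $u'<0$. So $u$ is bounded outside any ball $B$ centered at the origin, and $K(u^{q-1}\mathbf 1_{B^c})$ is bounded by Lemma \ref{Kprop}(3). Let $q\leqslant t<\infty$. By the Hardy--Littlewood--Sobolev inequality, the operator $\phi\mapsto K(u^{q-2}\phi\mathbf 1_B)$ has norm at most $C_t\|u\|_{L^q(B)}^{q-2}$ on $L^t(B)$. If $B$ is small, it is a contraction on both $L^q(B)$ and $L^t(B)$. Hence $u\in L^t(B)$. Taking $t$ large, we see from \eqref{IE} that $u$ is bounded. It is then smooth by elliptic regularity.

Since $u\in L^q$ is decreasing, $u\leqslant Ce^{-2\rho r/q}$. As $2(q-1)/q>1$, Lemma \ref{Kprop}(4) yields $u=O(e^{-\rho r})$. Now
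\[
(q-2)\rho=\frac{2k(n-1)}{n-2k}>2,
\]
which gives the second estimate in \eqref{expansion}. The first follows from Lemma \ref{Kprop}(4).
\end{proof}

The generator of the dilations of the ball acts on radial functions by
\[
Dw=\sinh r\,w'+\frac nq\cosh r\,w .
\]
For a solution $u$, the integral $\int\cosh r\,u^2dV_g$ diverges, because $\gamma_1<1/2$. So the Poho\v zaev identity cannot be written for $u$ alone. We use the following bilinear form of it.

\begin{lemma}\label{poho}
Let $w,z$ be smooth radial functions and $\sigma>1$. Assume that $z$ and $Pz$ are $O(e^{-\rho r})$, and that $w$ and $Pw$ are $O(e^{-(\rho+\sigma)r})$. Then
\[
\int_{\H^n}(Pw\,Dz+Pz\,Dw)\,dV_g=2k\lambda\int_{\H^n}\cosh r\,wz\,dV_g .
\]
\end{lemma}

\begin{proof}
Suppose first that $w$ has compact support. Put $\Omega=2/(1-|x|^2)$, $\widetilde w=\Omega^{n/2-k}w$ and $\widetilde D=x\cdot\nabla+n/2-k$. Conformal covariance \cite{LY19} gives $P_kw=\Omega^{-n/2-k}(-\Delta)^k\widetilde w$. Since $x\cdot\nabla=\sinh r\,\partial_r$ and $1+x\cdot\nabla\log\Omega=\cosh r$, we also have $\widetilde{Dw}=\widetilde D\widetilde w$. Therefore
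\[
\int(P_kw\,Dz+P_kz\,Dw)\,dV_g
=\int\big((-\Delta)^k\widetilde w\,\widetilde D\widetilde z+(-\Delta)^k\widetilde z\,\widetilde D\widetilde w\big)dx .
\]
This vanishes, because $(-\Delta)^k\widetilde D=(\widetilde D+2k)(-\Delta)^k$ and the adjoint of $\widetilde D+2k$ is $-\widetilde D$. Next, integration by parts gives
\begin{equation}\label{div}
\int(\sinh r\,F'+n\cosh r\,F)\,dV_g=0
\end{equation}
whenever both terms are integrable. With $F=wz$ we obtain $\int(wDz+zDw)\,dV_g=-2k\int\cosh r\,wz\,dV_g$. The identity follows.

In general, note that on $r\geqslant1$ the radial part of $P$ is an ordinary differential operator with constant leading coefficient and bounded lower order coefficients. Hence the derivatives of $w$ and $z$ of order at most $2k$ satisfy the same bounds as $w$ and $z$. We multiply $w$ by a cut-off function that passes from $1$ to $0$ on $[R,R+1]$. The resulting errors are $O(e^{(1-\sigma)R})$, and we let $R\to\infty$.
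\end{proof}

Since $q\rho>n$, we can apply \eqref{div} to $F=u^q$ for a radial solution $u$. This gives
\begin{equation}\label{crit}
\int_{\H^n}u^{q-1}Du\,dV_g=0 .
\end{equation}

The next proposition is the key step.

\begin{proposition}\label{largest}
If \eqref{IE} has a radial solution, then it has a radial solution $\bar u$ such that $u\preceq\bar u$ for every radial solution $u$.
\end{proposition}

\begin{proof}
We have $\varphi_1\in L^q$ by \eqref{asy}, because
\[
q(\rho-\gamma_1)>q(\rho-\tfrac12)=\frac{n(n-2)}{n-2k}>2\rho .
\]
Define positive radial functions $w_j\in L^q$ by
\[
w_0=\varphi_1/\varphi_1(1),\qquad c_jw_{j+1}=K(w_j^{q-1}),\qquad w_{j+1}(1)=1 .
\]
Let $u$ be any radial solution. By Lemma \ref{Kprop}(2), $u\preceq w_0$ and $w_1\preceq w_0$. The map $w\mapsto K(w^{q-1})$ preserves $\preceq$ and fixes $u$. By induction,
\[
u\preceq w_{j+1}\preceq w_j\qquad\text{for all }j\geqslant0 .
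\]
In view of the normalization at $r=1$, this implies
\[
w_j\leqslant w_{j+1}\leqslant u/u(1)\ \text{ on }(0,1],\qquad
u/u(1)\leqslant w_{j+1}\leqslant w_j\ \text{ on }[1,\infty).
\]
Thus $w_j$ converges pointwise to a positive function $w$ with $u\preceq w$. The sequence is dominated by $w_0+u/u(1)$, so it also converges in $L^q$. Hence $K(w_j^{q-1})\to K(w^{q-1})\ne0$ in $L^q$. It follows that $c_j\to c>0$ and $K(w^{q-1})=cw$. Then $\bar u=c^{-1/(q-2)}w$ solves \eqref{IE}. The construction does not depend on $u$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thmBN}}

By Lemmas \ref{sym} and \ref{decay}, it is enough to show that every radial solution $u$ equals $\bar u$. Let $a$ and $\bar a$ be the coefficients in \eqref{expansion} for $u$ and $\bar u$, and put $U=u/a$ and $\bar U=\bar u/\bar a$. The quotient $U/\bar U$ is non-increasing. It tends to $1$ at infinity by \eqref{asy} and \eqref{expansion}. Hence
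\[
U\geqslant\bar U .
\]
The leading terms of $U$ and $\bar U$ cancel, so Lemma \ref{poho} applies to $w=U-\bar U$ and $z=U+\bar U$. Using \eqref{crit}, we get
\[
2k\lambda\int\cosh r\,(U^2-\bar U^2)\,dV_g
=2\int\big(PU\,DU-P\bar U\,D\bar U\big)\,dV_g=0 .
\]
Since $\lambda>0$, we conclude that $U=\bar U$. So $u$ and $\bar u$ are proportional. They solve the same equation and $q>2$, so they are equal.

Finally, let $u$ be an optimal function for \eqref{PS}, and put $f=|u|^{q-2}u$. After multiplying $u$ by a constant we have $u=Kf$, and then $\|u\|_q^{q-2}=S_\lambda$. Therefore
\[
\|u\|_q^q=\int fKf\,dV_g\leqslant\int|f|K|f|\,dV_g\leqslant S_\lambda^{-1}\|f\|_{q'}^2=\|u\|_q^q .
\]
Since $\mathcal K>0$, the function $f$ does not change sign. Thus $u$ or $-u$ solves \eqref{IE}. \qed

\subsection{Proof of Theorem \ref{thmHSM}}

In the half-space model we have $P_k=x_n^{n/2+k}(-\Delta)^kx_n^{k-n/2}$ and $dV_g=x_n^{-n}dx$. So the substitution $v=x_n^{k-n/2}u$ turns \eqref{PS} with $\lambda=\Lambda_k$ into \eqref{HSM}. An optimal function exists by \cite{TT} for $k=1$ and by \cite{LT} for $k\geqslant2$. By Theorem \ref{thmBN}, the optimal functions for \eqref{PS} are $c\,\bar u(d(\cdot,y))$. It remains to recall that $\cosh d(x,y)=1+|x-y|^2/(2x_ny_n)$. \qed

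\section{Nondegeneracy: Proof of Theorem \ref{thmND}}\label{secND}

By Theorem \ref{thmBN}, $u$ is an optimal function. On $L^2(u^qdV_g)$ consider the bounded, self-adjoint, non-negative operator
\[
M\chi=u^{-1}K(u^{q-1}\chi),
\]
and note that $M1=1$. A function $\phi\in\mathcal H_\lambda$ solves \eqref{lin} if and only if $\chi=\phi/u$ satisfies $(q-1)M\chi=\chi$. Differentiating \eqref{IE} along the hyperbolic translations through the origin shows that each $Z_e$ is such a solution.

\subsection{Reduction to radial functions}

Let $\phi$ solve \eqref{lin}. After subtracting a suitable $Z_e$, we may assume that $\int u^{q-2}\phi Z_e\,dV_g=0$ for all $e$. We must show that $\phi=0$.

Fix $e\ne0$, let $\sigma_e$ be the reflection in $e^\perp$, and let $E=\{\langle x,e\rangle>0\}$. As in \eqref{refl}, $M$ acts on $\sigma_e$-odd functions as an integral operator $M_e$ on $E$ with a positive symmetric kernel. On $E$, both
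\[
\chi_0=-Z_e/u>0\qquad\text{and}\qquad\chi=(\phi-\phi\circ\sigma_e)/u
\]
are fixed by $(q-1)M_e$, and they are orthogonal. Pairing $|\chi|\leqslant(q-1)M_e|\chi|$ with $\chi_0$ shows that equality holds. So $\chi$ does not change sign in $E$, and orthogonality gives $\chi=0$. Since $e$ is arbitrary, $\phi$ is radial.

\subsection{The radial case}

We now restrict $M$ to radial functions. Suppose that $\mathcal E=\ker((q-1)M-1)$ is not trivial. We first find a monotone element of $\mathcal E$.

The second variation of \eqref{PS} at $u$ gives
\[
\int\psi P\psi\,dV_g\geqslant(q-1)\int u^{q-2}\psi^2dV_g
\quad\text{if }\psi\in\mathcal H_\lambda\text{ and }\int u^{q-1}\psi\,dV_g=0 .
\]
Taking $\psi=uM\chi$ with $\chi\perp1$, we obtain $M\geqslant(q-1)M^2$ on $1^\perp$. Thus $0\leqslant(q-1)M\leqslant1$ on $1^\perp$, and the powers of $(q-1)M$ converge strongly there to the projection onto $\mathcal E$.

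The functions $\mathbf 1_{\{r<R\}}$ span a dense subspace, so one of them is not orthogonal to $\mathcal E$. Subtracting its mean, we get a bounded non-increasing function $\eta\perp1$ with non-zero projection onto $\mathcal E$. By Lemma \ref{Kprop}(1) and $M1=1$, the operator $M$ preserves the class of bounded non-increasing functions. Hence
\[
\chi=\lim_{j\to\infty}(q-1)^jM^j\eta
\]
is a non-zero, non-increasing element of $\mathcal E$.

Put $\phi=u\chi\in\mathcal H_\lambda$. It is smooth, and local elliptic estimates give $|\phi(x)|\leqslant C\|\phi\|_{L^q(B(x,1))}$. A sphere of radius $r$ contains the centers of at least $ce^{2\rho r}$ disjoint unit balls. Since $\phi$ is radial, it follows that $\phi=O(e^{-2\rho r/q})$. We have $q-2+2/q>1$, so Lemma \ref{Kprop}(4) applies to $u^{q-2}\phi$ and gives $\phi=O(e^{-\rho r})$. A second application gives
\[
\phi=b\Phi_1+O(e^{-(\rho+\sigma)r})
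\]
for some $b\in\R$ and $\sigma>1$. With $a$ as in \eqref{expansion}, $\chi$ therefore decreases to $b/a$. Thus $w=\phi-(b/a)u$ is non-negative, and Lemma \ref{poho} applies to $w$ and $z=u$. By \eqref{crit} and \eqref{div},
\begin{align*}
2k\lambda\int\cosh r\,wu\,dV_g
&=\int\big((q-1)u^{q-2}\phi\,Du+u^{q-1}D\phi\big)dV_g\\
&=\int\big(\sinh r\,(u^{q-1}\phi)'+n\cosh r\,u^{q-1}\phi\big)dV_g=0 .
\end{align*}
Hence $w=0$ and $\chi$ is constant. This is impossible, since $\chi\perp1$ and $\chi\ne0$. \qed

\section{Sobolev inequalities of any order: Proof of Theorem \ref{thmS}}\label{secS}

In this section $m,p,q$ are as in Theorem \ref{thmS}, and $k=\lfloor m/2\rfloor\geqslant1$.

\subsection{Reduction to a problem on the half-line}

We regard radial functions as functions of the volume $s=|B(0,r)|$, and we put
\[
Ah(s)=\int_0^sh,\qquad A^*h(s)=\int_s^\infty h,\qquad H=I^{-1}A,\qquad H^*=A^*I^{-1}.
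\]
On radial functions, $G=(-\Delta_g)^{-1}$ equals $H^*H$; compare \cite[Section 2]{NN}. A radial non-increasing $w\in W^{1,p}(\H^n)$ equals $H^*|\nabla_gw|$. We define
\[
T=(H^*H)^k\ \text{ if }m=2k,\qquad T=(H^*H)^kH^*\ \text{ if }m=2k+1 .
\]
By Lemma \ref{kappa} and the Hardy--Bliss inequality \cite{Bliss}, $H$ and $H^*$ are bounded from $L^{t_1}$ to $L^{t_2}$ if $1<t_1\leqslant t_2<\infty$ and $1/t_1-1/t_2\leqslant1/n$. Thus $T$ is bounded from $L^p$ to $L^p\cap L^t$ for some $t>q$. For $f\geqslant0$ the function $Tf$ is non-increasing, and hence
\[
Tf(s)\leqslant C\|f\|_p\min\{s^{-1/p},s^{-1/t}\}.
\]
Helly's theorem and dominated convergence show that
\begin{equation}\label{compact}
\{Tf:\ f\geqslant0,\ \|f\|_p\leqslant1\}\ \text{ is precompact in }L^q(0,\infty).
\end{equation}
Since $|Tf|\leqslant T|f|$, it follows that the norm of $T:L^p\to L^q$ is attained at some $f\geqslant0$. For any such $f$, the Euler--Lagrange equation says that a multiple of $Tf$ is a positive fixed point in $L^q$ of
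\[
\mathcal Tu=T\big((T^*u^{q-1})^{p'-1}\big).
\]
The map $\mathcal T$ is continuous on the positive cone of $L^q$. It is homogeneous of degree $(q-1)/(p-1)>1$, and it preserves $\preceq$ by Lemma \ref{order}.

Every $u\in W^{m,p}(\H^n)$ can be written as $u=G^kw$, where $w=(-\Delta_g)^ku$ ranges over $L^p$ if $m$ is even and over $W^{1,p}$ if $m$ is odd. The kernel of $G^k$ is a multiple of $\int_0^\infty t^{k-1}p_t\,dt$, so it is positive and strictly decreasing. With $h=|u|^{q-2}u$, Lemma \ref{riesz} and the P\'olya--Szeg\H o inequality give
\[
\|u\|_q^q=\int h\,G^kw\leqslant\int|h|\,G^k|w|\leqslant\int h^\sharp G^kw^\sharp
\leqslant\|T\|\,\|h\|_{q'}\|\nabla_g^mu\|_p .
\]
Hence $S=1/\|T\|$, and $S$ is attained. If $u$ is optimal, equality holds throughout. Then $w$ has one sign, and by Lemma \ref{riesz} it equals $\pm w^\sharp$ after an isometry. So every optimal function is, up to an isometry and a constant factor, a positive fixed point of $\mathcal T$. It remains to show that there is only one such point.

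\subsection{Some crucial lemmas}

Since $m\geqslant2$, every function in the range of $\mathcal T$ has the form $y=H^*Hh$ with $h>0$. By Lemma \ref{kappa}, $I(\tau)\leqslant I(s)\tau/s$ for $\tau\geqslant s$. Therefore
\[
y(s)\geqslant Ah(s)\int_s^\infty I^{-2}\geqslant sI(s)^{-2}Ah(s)=-sy'(s),
\]
that is,
\begin{equation}\label{logder}
0\leqslant-sy'\leqslant y .
\end{equation}

\begin{lemma}\label{bounded}
Every positive fixed point $u\in L^q$ of $\mathcal T$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $0\leqslant h\leqslant Cs^{-\beta}$ on $(0,1)$ with $0\leqslant\beta<1$, and that $H^*h$ is finite. Then $Hh$ and $H^*h$ are $O(s^{-\beta'})$ on $(0,1)$ for every $\beta'\geqslant0$ with $\beta'>\beta-1/n$.

Now suppose that $u\leqslant Cs^{-\alpha}$ with $0\leqslant\alpha\leqslant1/q$; this holds with $\alpha=1/q$. We apply the preceding remark $2m$ times. The exponents that occur stay below $1$, because $\alpha(q-1)<1$ and $(p'-1)(1/q'-m/n)<1/p$. We obtain $u\leqslant Cs^{-\alpha'}$ for every $\alpha'\geqslant0$ such that
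\[
\alpha'>(p'-1)\Big(\alpha(q-1)-\frac mn\Big)-\frac mn
=\alpha+p'\Big(\alpha\,\frac{q-p}p-\frac mn\Big).
\]
The last bracket is at most $1/p-1/q-m/n<0$. So we reach $\alpha'=0$ in finitely many steps.
\end{proof}

\begin{lemma}\label{rigid}
If $u_1\preceq u_2$ are positive fixed points of $\mathcal T$ in $L^q$, then $u_1=u_2$.
\end{lemma}

\begin{proof}
For a fixed point $u$, put $h=u^{q-1}$ and $f=(T^*h)^{p'-1}$. Then $u=Tf$ and
\[
E:=\int_0^\infty h\,Tf=\int_0^\infty h^{q'}=\int_0^\infty f^p .
\]
We have $|sh'|\leqslant Ch$ and $|sf'|\leqslant Cf$. For $h$, and for $f$ when $m$ is even, this follows from \eqref{logder}. When $m$ is odd, $T^*h=I^{-1}Av$ with $v$ non-increasing, and $s(\log T^*h)'=sv/Av-\kappa\in[-1,1]$.

Consequently the dilations $h(\cdot/\ell)$ and $f(\cdot/\ell)$ are differentiable at $\ell=1$ in $L^{q'}$ and $L^p$, respectively. For $B(\ell)=\int h(\cdot/\ell)\,T[f(\cdot/\ell)]$ we find
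\[
B'(1)=-\int sh'h^{q'-1}-\int sf'f^{p-1}=\Big(\frac1{q'}+\frac1p\Big)E .
\]
On the other hand, $T$ contains $m$ integrations and $m$ factors $I^{-1}$. A change of variables gives $B(\ell)=\ell^{m+1}\int h\,T_\ell f$, where $T_\ell$ is obtained from $T$ by replacing $I(s)$ with $I(\ell s)$. Splitting $T$ at its $i$th factor $I^{-1}$, we can write
\[
E=\int_0^\infty\mu_i,\qquad\mu_i=I^{-1}\cdot(T_i'h)\cdot(T_i''f),\qquad 1\leqslant i\leqslant m .
\]
Here $T_i'$ and $T_i''$ are products of $A$, $A^*$ and $I^{-1}$, and $T_1'=A$. Since $\kappa$ is bounded, we may differentiate under the integral sign. This gives $B'(1)=(m+1)E-\sum_i\int\kappa\mu_i$. Comparing the two formulas, we obtain the Poho\v zaev identity
\begin{equation}\label{poho2}
\sum_{i=1}^m\int_0^\infty\kappa\,\frac{\mu_i}E\,ds=m-\frac1p+\frac1q .
\end{equation}

Now let $u_1\preceq u_2$. By Lemma \ref{order}, the corresponding functions satisfy $h_1\preceq h_2$, $f_1\preceq f_2$ and $\mu_{i,1}\preceq\mu_{i,2}$ for each $i$. By Lemmas \ref{kappa} and \ref{order}(3), each term of \eqref{poho2} for $u_1$ is at most the same term for $u_2$. The sums are equal, so $\mu_{1,1}$ and $\mu_{1,2}$ are proportional. Their quotient is the product of the positive non-increasing functions $Ah_1/Ah_2$ and $T_1''f_1/T_1''f_2$. Hence $Ah_1/Ah_2$ is constant. So $u_1$ and $u_2$ are proportional, and by homogeneity they are equal.
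\end{proof}

\begin{proposition}\label{third}
For any two positive fixed points $u_1,u_2\in L^q$ of $\mathcal T$, there is a positive fixed point $u_0\in L^q$ with $u_0\preceq u_1$ and $u_0\preceq u_2$.
\end{proposition}

\begin{proof}
Define $w_0>0$, up to a constant factor, by
\[
(\log w_0)'=\min\{(\log u_1)',(\log u_2)'\}.
\]
Then $w_0\preceq u_1$ and $w_0\preceq u_2$, so $w_0\leqslant Cu_1$ on $[1,\infty)$. Both logarithmic derivatives are non-positive, so $w_0\leqslant Cu_1u_2$ on $(0,1]$. By Lemma \ref{bounded}, $w_0\in L^q$. We normalize it by $\|w_0\|_q=1$.

We have $\mathcal Tw_0\preceq\mathcal Tu_i=u_i$ for $i=1,2$. By the definition of $w_0$, this implies $\mathcal Tw_0\preceq w_0$. Therefore the functions $w_{j+1}=\mathcal Tw_j/\|\mathcal Tw_j\|_q$ satisfy
\[
w_{j+1}\preceq w_j\preceq w_0\qquad\text{for all }j\geqslant0 .
\]
Put $R_j=\|T^*w_j^{q-1}\|_{p'}$ and $f_j=(T^*w_j^{q-1})^{p'-1}$. By H\"older's inequality,
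\[
R_j\|f_j\|_p=\int w_j^{q-1}Tf_j\leqslant\|Tf_j\|_q
=\int w_{j+1}^{q-1}Tf_j\leqslant R_{j+1}\|f_j\|_p .
\]
Hence $R_j\geqslant R_0>0$, and $w_{j+1}$ is the image under $T$ of a non-negative function of norm at most $1/R_0$. By \eqref{compact}, the sequence $(w_j)$ is precompact in $L^q$.

By \eqref{logder}, every limit point is positive and continuous, and the convergence of the corresponding subsequence is pointwise. Any two limit points $w,\widetilde w$ satisfy $w\preceq\widetilde w\preceq w$ and have norm $1$, so they coincide. Thus $w_j\to w$ in $L^q$, with $w\preceq w_0$. By continuity, $\mathcal Tw=cw$ with $c>0$. A suitable multiple $u_0$ of $w$ is the required fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}

Let $u_1,u_2\in L^q$ be positive fixed points of $\mathcal T$, and let $u_0$ be given by Proposition \ref{third}. Lemma \ref{rigid} yields $u_1=u_0=u_2$. This proves the statement about \eqref{S}.

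For the Lane--Emden system, take $m=2$, $p=1+1/a$ and $q=b+1$. The assumptions on $a$ and $b$ are equivalent to $0<1/p-1/q<2/n$. If $(u,v)$ is a positive radial solution in $L^{b+1}\times L^{a+1}$, then $u-G(v^a)$ is a radial harmonic function in $L^{b+1}(\H^n)$, so it vanishes. In the same way $v=G(u^b)$. Hence $u=\mathcal Tu$. Conversely, a positive fixed point $u$ gives the solution $(u,G(u^b))$. So the system has exactly one such solution. \qed

\end{document}
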